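\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\tanh}{\operatorname{th}}
\renewcommand{\cosh}{\operatorname{ch}}
\newcommand{\ath}{\operatorname{ath}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\GG}{\mathbb G}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fB}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\eul}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\vk}{\boldsymbol k}
\newcommand{\vz}{\boldsymbol z}
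\newcommand{\vxi}{\boldsymbol\xi}
\newcommand{\vmu}{\boldsymbol\mu}
\newcommand{\vpsi}{\boldsymbol\psi}
\newcommand{\vX}{\boldsymbol X}
\newcommand{\nix}{\,\cdot\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\title{Sharp limit theorems for the Ising free energy on Erd\H os-R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be the partition function of the ferromagnetic Ising model on the random graph $\GG(n,m)$ of bounded average degree $d=2m/n$, at inverse temperature $\beta>0$ and external field $B\geq0$.
Whenever $B>0$, or $B=0$ and $d\tanh\beta>1$, we prove that $\log Z$, centred at the Bethe free energy, obeys a central limit theorem with the optimal rate $O(n^{-1/2})$ and with a closed formula for the variance.
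We also prove Cram\'er-type tail asymptotics and a local limit theorem.
Both are asymptotically exact for all deviations of size $o(n)$, and exact up to a constant factor for deviations of size up to $\eps n$.
These results sharpen the central limit theorems of Coja-Oghlan, Kaaser, Rolvien, Zakharov and Zampetakis.
\hfill[MSc:~05C80,~60F05,~60F10,~82B44]
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The free energy of a disordered system is a random variable, and one would like to know it as well as one knows a sum of independent random variables.
For such sums the central limit theorem is only the first item on a list that continues with the Berry--Esseen bound, Cram\'er's tail asymptotics~\cite{Cramer} and the local limit theorem~\cite{Stone}.
In this paper we establish all three for the ferromagnetic Ising model on the sparse Erd\H os-R\'enyi graph.

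Let $\GG=\GG(n,m)$ be uniform among the graphs on $[n]=\{1,\ldots,n\}$ with $m$ edges, let $d=2m/n$, and for $\beta>0$, $B\geq0$ let
\[
Z_\GG=\sum_{\sigma\in\{\pm1\}^n}\exp\Big(\beta\sum_{uv\in E(\GG)}\sigma_u\sigma_v+B\sum_{u\in[n]}\sigma_u\Big).
\]
We write $\theta=\tanh\beta$ and $b=\tanh B$ for the hyperbolic tangents, and $x\oplus y=\frac{x+y}{1+xy}=\tanh(\ath x+\ath y)$.
For $x_1,\ldots,x_k\in[0,1]$ put
\[
\xi(x_1,\ldots,x_k)=b\oplus\theta x_1\oplus\cdots\oplus\theta x_k,\qquad
z(x_1,\ldots,x_k)=\frac{1+b}2\prod_{i=1}^k(1+\theta x_i)+\frac{1-b}2\prod_{i=1}^k(1-\theta x_i).
\]
Given a probability measure $\pi$ on $[0,1]$, let $\vmu_1,\vmu_2,\ldots$ have law $\pi$ and let $\vk$ be Poisson with mean $d$, all independent.
We denote the expectation by $\ex_\pi$ and abbreviate
\[
\vxi=\xi(\vmu_1,\ldots,\vmu_{\vk}),\qquad\vz=z(\vmu_1,\ldots,\vmu_{\vk}),\qquad\vpsi=\log(1+\theta\vmu_1\vmu_2).
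\]
The Belief Propagation operator $\BP_d$ maps $\pi$ to the law of $\vxi$.
By monotonicity the weak limit $\pi_d=\lim_\ell\BP_d^\ell(\delta_1)$ exists.
Dembo and Montanari~\cite{DM} proved that the leading term of $\frac1n\log Z_\GG$ is the Bethe free energy
\[
\cB(d)=\fc_d+\ex_{\pi_d}[\log\vz]-\frac d2\ex_{\pi_d}[\vpsi],\qquad\mbox{where}\quad\fc_d=\log(2\cosh B)+\frac d2\log\cosh\beta.
\]

Call the triple $(d,\beta,B)$ with $d,\beta>0$ {\em ordered} if $B>0$, or if $B=0$ and $d\theta>1$.
Coja-Oghlan, Kaaser, Rolvien, Zakharov and Zampetakis~\cite[Theorems~1.1 and~1.3]{CKRZZ} showed that for ordered triples $(\log Z_\GG-\ex\log Z_\GG)/\sqrt m$ tends to a Gaussian, with the possible exception of countably many $\beta$ for each $d$ if $B=0$.
Their theorems come without a rate, so they do not reach into the tails or down to short intervals.
The centring is implicit, because~\cite{DM} locates $\ex\log Z_\GG$ only up to $o(n)$.
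Moreover, the variance is an integral over a continuum of two-dimensional stochastic fixed point problems.
We address all these points, for every ordered triple.

\subsection{Results}
Throughout we fix an ordered triple $(d_0,\beta,B)$.
In the following theorems $m=m(n)$ is any sequence with $d=2m/n\to d_0$.
All formulas are evaluated at $d$ itself, since $d$ may approach $d_0$ arbitrarily slowly.

\subsubsection{The rate of convergence}
The variance can be read off from the single distribution $\pi_d$. Let
\begin{equation}\label{eqV}
\cV(d)=\Var_{\pi_d}(\log\vz)-\frac d2\Var_{\pi_d}(\vpsi)-d\,\ex_{\pi_d}[\vpsi]^2,
\end{equation}
and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm_BE}
We have $\cV(d)\to\cV(d_0)>0$,
\[
\ex\log Z_\GG=n\cB(d)+O(1),\qquad\Var(\log Z_\GG)=n\cV(d)+O(\sqrt n),
\]
and
\begin{equation}\label{eqBE}
\sup_{x\in\mathbb R}\left|\pr\left[\frac{\log Z_\GG-n\cB(d)}{\sqrt{n\cV(d)}}\leq x\right]-\Phi(x)\right|=O(n^{-1/2}).
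\end{equation}
\end{theorem}

In particular, the variance integrals of~\cite[Theorems~1.1 and~1.3]{CKRZZ} evaluate to $2\cV(d_0)/d_0$.

\subsubsection{Tails and local probabilities}
Larger deviations are governed by a tilted Belief Propagation operator.
For $s\in\mathbb R$ let
\[
D_s(\pi)=\ex_\pi[\eul^{s\vpsi}],\qquad N_s(\pi)=\ex_\pi[\vz^sD_s(\pi)^{-\vk}],\qquad
\BP_{d,s}(\pi)=\frac{\ex_\pi[\vz^sD_s(\pi)^{-\vk}\delta_{\vxi}]}{N_s(\pi)}.
\]
Thus $\BP_{d,s}(\pi)$ is the law of $\vxi$ after reweighting, and $\BP_{d,0}=\BP_d$.

\begin{theorem}\label{thm_mgf}
There is $\eps>0$ such that for $|d-d_0|\leq\eps$ and $|s|\leq\eps$ the weak limit $\pi_{d,s}=\lim_\ell\BP_{d,s}^\ell(\delta_1)$ exists and
\begin{equation}\label{eqLambda}
\Lambda_d(s)=s\fc_d+\log N_s(\pi_{d,s})+\frac d2\log D_s(\pi_{d,s})
\end{equation}
has a positive, Lipschitz continuous second derivative in $s$, with $\Lambda_d'(0)=\cB(d)$ and $\Lambda_d''(0)=\cV(d)$.
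Uniformly for $|s|\leq\eps$,
\[
\ex[Z_\GG^s]=\exp\big(n\Lambda_d(s)+O(|s|)\big).
\]
\end{theorem}

Define $I_d(y)=\max_{|s|\leq\eps}\{s(\cB(d)+y)-\Lambda_d(s)\}$, so that $I_d(y)=y^2/(2\cV(d))+O(|y|^3)$ as $y\to0$.

\begin{theorem}\label{thm_tail}
Let $\vX=\log Z_\GG-n\cB(d)$. There is $\eps'>0$ such that the following hold.
\begin{enumerate}[(i)]
\item Uniformly for $0\leq y\leq\eps'$ and for either sign,
\[
\pr[\pm\vX\geq ny]=\Phi\Big(-\sqrt{2nI_d(\pm y)}\Big)\big(1+O(y+n^{-1/2})\big).
\]
\item For any fixed $h>0$, uniformly for $|y|\leq\eps'$,
\[
\pr[ny\leq\vX\leq ny+h]=\frac{h}{\sqrt{2\pi n\cV(d)}}\exp\big(-nI_d(y)+O(|y|)+o(1)\big).
\]
\end{enumerate}
\end{theorem}

For instance, (i) gives $\pr[\vX\geq x\sqrt{n\cV(d)}]=\Phi(-x)(1+O((1+x^3)/\sqrt n))$ for $0\leq x\leq n^{1/6}$.
It also shows that the rate in~\eqref{eqBE} cannot be improved in general, whatever the centring and scaling.

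\begin{corollary}\label{cor_opt}
For any $\beta,B>0$ and all small enough $d_0>0$, the Kolmogorov distance between $\log Z_\GG$ and the set of all normal distributions is $\Theta(n^{-1/2})$.
\end{corollary}

\subsection{Notation}
Graphs have vertex set $[n]$, and auxiliary graphs may have loops and multiple edges.
For $c\in[0,1)$ we write $\av{\nix}_{G,c}$ for the Boltzmann average on $G$ at inverse temperature $\beta$ and external field $\ath c$, omitting indices that are clear from the context.
We put $\av{X;Y}=\av{XY}-\av X\av Y$ and $S=\frac1n\sum_u\sigma_u$.

Let $Q=[0,1]^2$ carry the $\ell^1$-metric, and let $\cP(Q)$ be the set of probability measures on $Q$ with the Wasserstein metric $W_1$.
We write $\nu(f)=\int f\dd\nu$.
Let $\cC^r$ be the Banach space of $r$ times continuously differentiable functions $Q\to\mathbb C$ modulo constants, with norm $\|f\|_r=\max_{1\leq|\alpha|\leq r}\sup|\partial^\alpha f|$.
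For a complex measure $\Delta$ on $Q$ of total mass zero let
\[
\|\Delta\|=\sup\{|\Delta(f)|:\|f\|_4\leq1\}.
\]
Then $\|\nu-\nu'\|\leq W_1(\nu,\nu')$.
Both metrics induce the weak topology on the compact space $\cP(Q)$, so they are uniformly equivalent.

{\em In the proofs $\eps>0$ is a small constant that may be reduced finitely many times.
Unless stated otherwise, $\eps$, $C$ and the constants in $O(\nix)$ depend on $d_0,\beta,B$ only.
Estimates hold uniformly for all large $n$, all $m$ with $|d-d_0|\leq\eps$, all real $|s|\leq\eps$ and all values of the auxiliary parameter $a$ introduced below.}

\section{Overview}

We study $\log Z_\GG$ under the tilted distributions
\[
\pr_s[\GG=G]=Z_G^s\,\pr[\GG=G]/\ex[Z_\GG^s],
\]
with expectation $\ex_s$.
Our goal is a differential equation for the characteristic function that holds up to a bounded error.
We first write $\log Z_\GG$ exactly as a linear functional of certain empirical distributions of magnetisations.
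A switching argument shows that under the complex weight $Z_\GG^{s+\im t}$ these distributions solve the tilted fixed point equation approximately.
Inverting the linearisation of that equation then yields the differential equation.
This section states the intermediate results and derives the theorems from them.

\subsection{The free energy as a linear statistic}
For $c\in[0,1]$ let
\[
F_c(G)=\log\sum_{\sigma\in\{\pm1\}^n}\prod_{u\in[n]}\frac{1+c\sigma_u}2\prod_{uv\in E(G)}(1+\theta\sigma_u\sigma_v),\qquad F=F_b.
\]
Then $\log Z_\GG=F(\GG)+n\fc_d$.
Isolated vertices do not affect $F_c$, and Griffiths' inequalities (Fact~\ref{fact_GKS}) give
\begin{equation}\label{eqedge}
F_c(G+uv)-F_c(G)=\log(1+\theta\av{\sigma_u\sigma_v}_{G,c})\in[0,\log2].
\end{equation}
In particular $0\leq F(\GG)\leq m\log2$.

With $G$ we associate magnetisations $x_{u,c}\in[c,1]$ and numbers $\eta_c\geq1/n$ that measure the failure of replica symmetry.
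At zero field the ordinary magnetisations vanish, so we use a substitute built from even correlations:
\begin{align*}
x_{u,c}&=\av{\sigma_u}_c,&\eta_c&=\frac1n+\frac{\av{S;S}_c}{1-c^2}\qquad(0<c<1),\\
x_{u,0}&=\frac{\av{\sigma_uS}_0}{\av{S^2}_0^{1/2}},&\eta_0&=\frac{1/n+\av{S^2;S^2}_0}{\av{S^2}_0^2}.
\end{align*}
Given an auxiliary field $a\in(b,1)$, define $y_u\in[0,1]$ by $a\oplus y_u=x_{u,a}$ and set
\[
p_u=(x_{u,b},y_u)\in Q,\qquad\nu_G=\nu_{G,a}=\frac1n\sum_{u\in[n]}\delta_{p_u},\qquad\eta=\eta_b+\eta_a.
\]
Let $g_a(x,y)=y/(1+ay)$. Direct differentiation yields
\[
\partial_aF_a=\sum_u\frac{x_{u,a}-a}{1-a^2}=n\,\nu_{G,a}(g_a),\qquad\partial_a\av S_a=\frac{n\av{S;S}_a}{1-a^2}.
\]
Since $F_1(\GG)=m\log(1+\theta)$, we obtain
\begin{equation}\label{eqlinear}
F(\GG)=m\log(1+\theta)-n\int_b^1\nu_{\GG,a}(g_a)\dd a,\qquad\int_b^1\eta_a\,\dd a\leq\frac2n.
\end{equation}

\subsection{The tilted operator}
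The operator that describes $\nu_\GG$ is a two-dimensional extension of $\BP_{d,s}$.
With $\oplus$ acting coordinatewise, put
\[
\iota(x,y)=(\theta x,\theta(a\oplus y)),\qquad R(p_1,\ldots,p_k)=(b,0)\oplus\iota(p_1)\oplus\cdots\oplus\iota(p_k).
\]
We apply $z$ to points of $Q$ through their first coordinates, and $D_\zeta,N_\zeta$ to $\nu\in\cP(Q)$ through its first marginal.
Since $1\leq z\leq2^k$, both $D_\zeta(\nu)$ and $N_\zeta(\nu)$ are $1+O(|\zeta|)$ for small complex $\zeta$.
Hence we may define a complex measure $T_\zeta\nu=T_{d,\zeta,a}\nu$ of total mass one by
\begin{equation}\label{eqT}
T_\zeta\nu(f)=\frac1{N_\zeta(\nu)}\sum_{k\geq0}\frac{\eul^{-d}d^k}{k!}D_\zeta(\nu)^{-k}\int_{Q^k}z^\zeta\,f(R)\,\dd\nu^{\otimes k}.
\end{equation}
For real $s$ the operator $T_s$ maps $\cP(Q)$ to itself and acts on the first marginal as $\BP_{d,s}$.
The limit $\nu_a^*=\lim_\ell T_{d_0,0,a}^\ell\delta_{(1,1)}$ exists by monotonicity.
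Let $\bar a=(1+b)/2$.

\begin{proposition}\label{prop_fix}
There is $\rho>0$ such that the following hold for all $a\in(b,1)$.
\begin{enumerate}[(i)]
\item The iterates $T_s^\ell\nu_a^*$ converge to a fixed point $\nu_s=\nu_{d,s,a}$ of $T_s$, which is $C$-Lipschitz in $(d,s)$ with respect to $\|\nix\|$.
Every $\nu\in\cP(Q)$ with $\|\nu-\nu_a^*\|\leq\rho$ satisfies $\|\nu-\nu_s\|\leq C\|\nu-T_s\nu\|$.
For $a=\bar a$ we also have $T_s^\ell\delta_{(1,1)}\to\nu_s$.
\item Let $\|g\|_8\leq1$. Then $s\mapsto\nu_s(g)$ has a derivative $\dot\nu_s(g)$, which is bounded by $C$ and $C$-Lipschitz.
For each $s$ and each real $|t|\leq\eps$ there are $f$ with $\|f\|_8\leq C$ and a number $\Gamma=\im t\dot\nu_s(g)+O(t^2)$ such that
\[
(\nu-T_{s+\im t}\nu)(f)=\nu(g)-\nu_s(g)-\Gamma+O(\|\nu-\nu_s\|^2)\qquad\mbox{for all }\nu\in\cP(Q).
\]
\end{enumerate}
\end{proposition}

By (i), the limit $\pi_{d,s}$ exists, equals the first marginal of $\nu_{d,s,\bar a}$, and is weakly continuous in $(d,s)$.
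Part~(ii) linearises the complex operator at the real fixed point, so we never have to construct a complex one.

\subsection{The approximate fixed point equation}
Let $\GG_0$ be $\GG$ conditioned on vertex $n$ being isolated.

\begin{proposition}\label{prop_loop}
Let $H:Q\times\cP(Q)\to\mathbb C$ be bounded by one and $1$-Lipschitz in each argument, and write $H_\nu=H(\nix,\nu)$.
Then for $\zeta=s+\im t$ with $|t|\leq\eps$,
\[
\ex\big[\eul^{\zeta F(\GG)}\nu_\GG(H_{\nu_\GG})\big]=\ex\big[\eul^{\zeta F(\GG_0)}N_\zeta(\nu_{\GG_0})\,T_\zeta\nu_{\GG_0}(H_{\nu_{\GG_0}})\big]+O\big(\ex[\eul^{sF(\GG)}\eta(\GG)]\big).
\]
\end{proposition}

This equation cannot distinguish between fixed points; for $B=0$, for example, $\delta_0$ is a fixed point of $\BP_{d,s}$ as well.
The next statement selects the right one.
Its exponential error probability survives the tilting.

\begin{proposition}\label{prop_apriori}
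For any $\delta>0$ there is $\gamma>0$ such that $\pr[W_1(\nu_{\GG,a},\nu_a^*)>\delta]\leq\eul^{-\gamma n}$ whenever $n\geq1/\gamma$, $|d-d_0|\leq\gamma$ and $b+1/(\gamma n)\leq a<1$.
\end{proposition}

Let $\delta$ be the smaller of $\rho$ and half the mean of $\pi_{d_0}$, which is positive by Fact~\ref{fact_DM}.
Put $K=1/\gamma$.
The density of $\pr_s$ with respect to $\pr$ is at most $2^{|s|m}$. Hence for small $\eps$,
\begin{equation}\label{eqapriori}
\pr_s[W_1(\nu_{\GG,a},\nu_a^*)>\delta]\leq\eul^{-\gamma n/2}\qquad(a\geq b+K/n).
\end{equation}

\begin{corollary}\label{cor_resp}
For $a\geq b+K/n$, $|t|\leq\eps$ and $\|g\|_8\leq1$ we have
\begin{align}
\ex_s\|\nu_\GG-\nu_s\|^2&=O(\ex_s\eta),\label{eqconc}\\
\ex_s\big[\eul^{\im tF}\big(\nu_\GG(g)-\nu_s(g)-\im t\dot\nu_s(g)\big)\big]&=O\big(\ex_s\eta+t^2|\ex_s\eul^{\im tF}|\big).\label{eqresp}
\end{align}
\end{corollary}

By~\eqref{eqlinear} the contribution of $\eta_a$ to $\eta$ integrates to $O(1/n)$. It remains to bound $\eta_b$.

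\begin{proposition}\label{prop_eta}
We have $\ex_s\eta_b=O(1/n)$.
\end{proposition}

For $B>0$ this is immediate from the GHS inequality.
For $B=0$ we use that $\eta_0$ plays two roles: it bounds the error in~\eqref{eqresp}, and it measures the growth of $\av{S^2}_0$ when an edge is added.
Comparing the two over a window of values of $m$ gives a self-improving inequality.

\subsection{The characteristic function}
Define
\[
\lambda_d(s)=\fc_d+\frac d2\log(1+\theta)-\int_b^1\nu_{d,s,a}(g_a)\dd a.
\]
The integrand is measurable, being an iterated limit of continuous functions of $a$.
By Proposition~\ref{prop_fix}, $\lambda_d(s)$ is Lipschitz in $d$, and $\lambda_d'(s)=-\int_b^1\dot\nu_s(g_a)\dd a$ is bounded and Lipschitz in $s$.
We integrate~\eqref{eqresp} with $g=g_a$ over $a$.
The range $a<b+K/n$ contributes $O(1/n)$, because the left hand side is bounded.
By~\eqref{eqlinear} and Proposition~\ref{prop_eta},
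\begin{equation}\label{eqkey}
\ex_s\big[\eul^{\im t\vX_s}(\vX_s-\im tn\lambda_d'(s))\big]=O(1+nt^2|\phi_s(t)|)\qquad(|t|\leq\eps),
\end{equation}
where
\[
\vX_s=\log Z_\GG-n\lambda_d(s),\qquad\phi_s(t)=\ex_s[\eul^{\im t\vX_s}].
\]
At $t=0$ this reads $\partial_s\log\ex[Z_\GG^s]=n\lambda_d(s)+O(1)$, whence
\begin{equation}\label{eqmgf}
\log\ex[Z_\GG^s]=n\int_0^s\lambda_d(\tau)\dd\tau+O(|s|).
\end{equation}

\begin{proposition}\label{prop_id}
We have $\int_0^s\lambda_d(\tau)\dd\tau=\Lambda_d(s)$, $\lambda_d(0)=\cB(d)$, $\lambda_d'(0)=\cV(d)$ and $\cV(d_0)>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_mgf}]
Since $\pi_d$ is weakly continuous in $d$, the function $\cV$ is continuous.
As $\lambda_d'$ is Lipschitz, Proposition~\ref{prop_id} yields $\Lambda_d''(s)\geq\cV(d_0)/2$ for small $\eps$.
The remaining assertions follow from Propositions~\ref{prop_fix} and~\ref{prop_id} and from~\eqref{eqmgf}.
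\end{proof}

\begin{proposition}\label{prop_cf}
There is $t_0>0$, depending only on $d_0,\beta,B$, such that
\begin{enumerate}[(i)]
\item $|\phi_s(t)-\exp(-n\Lambda_d''(s)t^2/2)|\leq C|t|/(1+nt^2)$ for $|t|\leq t_0$,
\item $\sup_{t_0\leq|t|\leq t_1}|\phi_s(t)|=o(n^{-1/2})$ for any fixed $t_1>t_0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_BE}]
Esseen's smoothing inequality~\cite[XVI.3]{Feller} bounds the Kolmogorov distance between a law with characteristic function $\phi$ and a centred Gaussian of variance $v$ by an absolute constant times $\int_{-t_0}^{t_0}|\phi(t)-\eul^{-vt^2/2}|\,|t|^{-1}\dd t+(t_0\sqrt v)^{-1}$.
Hence Proposition~\ref{prop_cf}~(i) gives
\begin{equation}\label{eqBEs}
\sup_x\Big|\pr_s\Big[\vX_s\leq x\sqrt{n\Lambda_d''(s)}\Big]-\Phi(x)\Big|=O(n^{-1/2}).
\end{equation}
At $s=0$ this is~\eqref{eqBE}, and~\eqref{eqkey} at $s=t=0$ gives the mean.
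Finally, for $\zeta=s+\im t$ with $|\zeta|\leq n^{-1/2}$, Theorem~\ref{thm_mgf} and Proposition~\ref{prop_cf}~(i) yield
\[
\ex[\eul^{\zeta\vX_0}]=\ex[\eul^{s\vX_0}]\,\eul^{\im tn(\Lambda_d'(s)-\Lambda_d'(0))}\phi_s(t)=\exp(n\cV(d)\zeta^2/2)+O(n^{-1/2}).
\]
Cauchy's estimate for the second derivative at zero shows that $\ex[\vX_0^2]=n\cV(d)+O(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tail}]
For small $|y|$ choose $s$ with $\Lambda_d'(s)=\cB(d)+y$, and let $v=\Lambda_d''(s)$.
Then $s$ has the sign and the order of magnitude of $y$, $\vX_s=\vX-ny$, and
\[
I_d(y)=\int_0^s\tau\Lambda_d''(\tau)\dd\tau=\tfrac12s^2v(1+O(|s|)).
\]
By Theorem~\ref{thm_mgf}, for any Borel set $A$,
\begin{equation}\label{eqtilt}
\pr[\vX_s\in A]=\exp(-nI_d(y)+O(|y|))\,\ex_s[\eul^{-s\vX_s};\vX_s\in A].
\end{equation}

For (i) take $s\geq0$ and $A=[0,\infty)$; the lower tail is treated in the same way with $s\leq0$.
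The function $x\mapsto\eul^{-sx}\boldsymbol 1\{x\geq0\}$ has total variation at most two.
Hence by~\eqref{eqBEs} the last expectation equals $\cM(s\sqrt{nv})+O(n^{-1/2})$, where
\[
\cM(u)=\eul^{u^2/2}\Phi(-u)=\frac1{\sqrt{2\pi}}\int_0^\infty\eul^{-ux-x^2/2}\dd x.
\]
On $[0,\infty)$ the function $\cM(u)$ decreases while $u\cM(u)$ increases.
Therefore $\cM(u)\geq1/(C(1+u))$, so that the relative error is $O(s+n^{-1/2})$.
For the same reason $\cM(s\sqrt{nv})=\cM(\sqrt{2nI_d(y)})(1+O(s))$.
This proves (i).

For (ii), Proposition~\ref{prop_cf} shows that $\int_{-t_1}^{t_1}|\phi_s(t)-\eul^{-nvt^2/2}|\dd t=o(n^{-1/2})$ for fixed $t_1$.
By Fourier inversion, $\sqrt{2\pi nv}\,\ex_sf(\vX_s)\to\int f$ uniformly in $s$, for each continuous integrable $f$ whose Fourier transform has compact support.
The indicator of $[0,h]$ lies between two such functions with integrals arbitrarily close to $h$~\cite{Vaaler}.
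Thus $\pr_s[0\leq\vX_s\leq h]=(h+o(1))/\sqrt{2\pi nv}$.
Since $v=\cV(d)+O(|y|)$, (ii) follows from~\eqref{eqtilt}.
\end{proof}

\subsection{Discussion}
The closest earlier work is~\cite{CKRZZ}, which combines a martingale central limit theorem with a coupling of two random graphs and, for $B=0$, a decomposition into pure states.
We use none of these three ingredients.
What we share with~\cite{CKRZZ} is the analysis of local changes through~\eqref{eqedge}, and the idea behind Proposition~\ref{prop_apriori} that a derivative of the free energy forces correlations to attain their value under the plus boundary condition.
That idea goes back to Montanari, Mossel and Sly~\cite{MMS} and to Basak and Dembo~\cite{BD}.
The exceptional temperatures in~\cite{BD,CKRZZ} arise from possible discontinuities of the fixed point.
Here we differentiate in $d$, and Proposition~\ref{prop_fix} supplies the required continuity.

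The restriction to ordered triples is necessary.
For $B=0$ and $d\theta<1$ the fluctuations are bounded and not Gaussian~\cite[Theorem~1.2]{CKRZZ}.
For $d\theta=1$ Prodromidis and Sly~\cite{PS} found a non-Gaussian limit on the binomial random graph, after subtracting the contribution of the number of edges.
For graphs of diverging degree see Bhowal and Mukherjee~\cite{BM} and the references there.

The operator $\BP_{d,s}$ and formula~\eqref{eqLambda} are instances of Rivoire's non-rigorous cavity method for large deviations~\cite{Rivoire}.
Our derivation of~\eqref{eqV} from~\eqref{eqLambda} follows a stationarity argument that Parisi and Rizzo~\cite{PR} used within the replica method for spin glasses.
Proposition~\ref{prop_loop} is modelled on the loop equations of random matrix theory~\cite{Johansson}.
The use of a differential equation for the characteristic function is due to Tikhomirov~\cite{Tikhomirov}, and the final tilting and Fourier steps are the classical ones~\cite{Cramer,Stone}.

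Two questions are not settled here.
We do not show that the $O(1)$ correction to the mean converges; Ferrari et al.~\cite{Ferrari} compute corrections of this kind by physics methods.
Accordingly, for deviations of linear size we determine probabilities only up to a constant factor.
Moreover, $\eps$ is not explicit, and we make no claim about~\eqref{eqLambda} for large $|s|$.

\section{Preliminaries}

\subsection{Ferromagnetic facts}

\begin{fact}[\cite{KS,GHS}]\label{fact_GKS}
Consider a finite ferromagnetic Ising model in a non-negative field, possibly with some spins fixed to $+1$.
\begin{enumerate}[(i)]
\item (Griffiths) Any products $X,Y$ of spins satisfy $\av X\geq0$ and $\av{X;Y}\geq0$.
Hence $\av X$ does not decrease when an edge is added, the field is raised or a spin is fixed to $+1$.
\item (GHS) Each $\av{\sigma_u}$ is a concave function of the field on $[0,\infty)$.
\end{enumerate}
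\end{fact}

The derivative of $\av S$ with respect to the field is $n\av{S;S}$. Thus (ii) implies
\begin{equation}\label{eqGHS}
\av{S;S}_c\leq\frac1{n\ath c}\leq\frac1{cn}\qquad(0<c<1).
\end{equation}

Write $\pi_d^c$ for the measure $\pi_d$ with $c$ in place of $b$. It increases stochastically with $c$.
The $\ell$th iterate in its definition is the law of the root magnetisation of a Poisson$(d)$ Galton-Watson tree whose spins at depth $\ell$ are fixed to $+1$.

\begin{fact}[{\cite{DM,Lyons}; see \cite[Propositions~2.1 and~2.14]{CKRZZ}}]\label{fact_DM}
\
\begin{enumerate}[(i)]
\item If $0<c<1$ and $2m/n\to\tau>0$, then the empirical distribution of $(\av{\sigma_u}_{\GG,c})_{u\in[n]}$ converges to $\pi_\tau^c$ in probability.
\item If $(d,\beta,B)$ is ordered, then $\pi_d\neq\delta_0$.
\end{enumerate}
\end{fact}

We also use the elementary identity
\begin{equation}\label{eqz}
z(x_1,\ldots,x_k,x)=z(x_1,\ldots,x_k)\big(1+\theta x\,\xi(x_1,\ldots,x_k)\big)
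\end{equation}
and the Poisson size-bias formula.
The latter says that if $f$ is symmetric in its second argument and $\vmu_0$ is a further independent sample, then
\begin{equation}\label{eqMecke}
\ex\sum_{i\leq\vk}f\big(\vmu_i,(\vmu_j)_{j\leq\vk,\,j\neq i}\big)=d\,\ex f\big(\vmu_0,(\vmu_j)_{j\leq\vk}\big).
\end{equation}

\subsection{Adding random edges}
In this subsection $G$ is an arbitrary fixed graph, and $\ex$ refers to independent uniformly random vertices $u_1,u_2,\ldots$.
We write $\sigma_I=\prod_{i\in I}\sigma_{u_i}$ and $q=\av{S^2}_{G,0}\in[1/n,1]$.
Adding an edge changes each Boltzmann probability by a factor of at most $\eul^{2\beta}$.
The same is therefore true of $q$ and of every variance $\av{X;X}=\min_{x}\av{(X-x)^2}$. Hence
\begin{equation}\label{eqetaedge}
\eta(G)\leq C\eta(G+uv)\qquad\mbox{for all }u,v.
\end{equation}

\begin{lemma}\label{lem_fac}
For $c>0$ we have $\ex|\av{\sigma_{[j]}}_c-\prod_{i\leq j}x_{u_i,c}|\leq j^2\eta_c$.
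For $c=0$ and even $j$ the same expectation is at most $j^2q\eta_0$.
\end{lemma}
\begin{proof}
For $c>0$ the difference is non-negative by Griffiths' inequalities.
Its mean is $\av{S^j}-\av S^j\leq\binom j2\av{S;S}$, by Taylor's formula.
For $c=0$ and $j=2l$ the same argument applied to $S^2$ gives
\[
\ex\Big|\av{\sigma_{[j]}}-\prod_{i\leq l}\av{\sigma_{u_{2i-1}}\sigma_{u_{2i}}}\Big|\leq\binom l2\av{S^2;S^2}.
\]
Using this for two pairings of four vertices, we get
\[
\ex|\av{\sigma_{u_1}\sigma_{u_2}}\av{\sigma_{u_3}\sigma_{u_4}}-\av{\sigma_{u_1}\sigma_{u_3}}\av{\sigma_{u_2}\sigma_{u_4}}|\leq2\av{S^2;S^2}.
\]
We average over $u_3,u_4$ inside the absolute value and divide by $q$ to obtain $\ex|\av{\sigma_{u_1}\sigma_{u_2}}-x_{u_1,0}x_{u_2,0}|\leq2q\eta_0$.
Substituting this into each of the $l$ factors completes the proof.
\end{proof}

\begin{lemma}\label{lem_ext}
Let $k\geq0$.
\begin{enumerate}[(i)]
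\item If $G'=G+u_1u_2+\cdots+u_{2k-1}u_{2k}$, then
\[
\ex\Big[\Big|\eul^{F(G')-F(G)}-\prod_{i\leq k}(1+\theta x_{u_{2i-1},b}\,x_{u_{2i},b})\Big|+W_1(\nu_{G'},\nu_G)\Big]\leq C^{k+1}\eta(G).
\]
\item If $v$ is isolated in $G$ and $G'=G+vu_1+\cdots+vu_k$, then with $\boldsymbol p=(p_{u_1}(G),\ldots,p_{u_k}(G))$,
\[
\ex\Big[\big|\eul^{F(G')-F(G)}-z(\boldsymbol p)\big|+|p_v(G')-R(\boldsymbol p)|+W_1(\nu_{G'},\nu_G)\Big]\leq C^{k+1}\eta(G).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In (ii) the event that some $u_i$ equals $v$ contributes $O(k2^k/n)$, and we work on its complement.
Let $c\in\{a,b\}$. Unmarked averages refer to $G$ and the field $c$, and primes refer to $G'$.
The law of the spins on $G'$, omitting $\sigma_v$ in case (ii), is their law on $G$ reweighted by a function $Y$.
In case (i) we have $Y=\prod_i(1+\theta\sigma_{u_{2i-1}}\sigma_{u_{2i}})$. In case (ii),
\[
Y=Y_0+cY_1,\qquad Y_0=\sum_{I\subseteq[k],\ |I|\text{ even}}\theta^{|I|}\sigma_I,\qquad Y_1=\sum_{I\subseteq[k],\ |I|\text{ odd}}\theta^{|I|}\sigma_I.
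\]
In both cases $Y$ is a sum of at most $2^k$ monomials $\sigma_I$ with coefficients in $[0,1]$, only even $|I|$ occur if $c=0$, and $\av Y\geq1$.
Since $\eul^{F(G')-F(G)}=\av Y_b$, Lemma~\ref{lem_fac} bounds the first terms in (i) and (ii).

Next consider the terms with $W_1$.
If $X$ is a product of spins, other than $\sigma_v$ in case (ii), then
\[
0\leq\av X'-\av X=\av{X;Y}/\av Y\leq\sum_I\av{X;\sigma_I}.
\]
Also recall that $\av{U;f(U)}\leq L\av{U;U}$ whenever $f$ is $L$-Lipschitz.
For $c>0$ we average over $X=\sigma_w$ and obtain
\[
\ex\,\frac1n\sum_w|x_{w,c}'-x_{w,c}|\leq\frac1n\,\ex|x'_{v,c}-x_{v,c}|+\sum_I\av{S;S^{|I|}}\leq C^{k+1}(1-c^2)\eta_c,
\]
where the term for $v$ is present only in case (ii) and is at most $(1-c)/n$.
As $y\mapsto a\oplus y$ has derivative at least $(1-a^2)/4$, this also gives $\ex\frac1n\sum_w|y_w'-y_w|\leq C^{k+1}\eta_a$.
For $c=0$ we average over $X=\sigma_w\sigma_{w'}$ and obtain
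\begin{equation}\label{eqq}
\ex[q'-q]\leq\frac2n+\sum_I\av{S^2;S^{|I|}}\leq C^{k+1}q^2\eta_0.
\end{equation}
The numbers $\av{\sigma_wS}$ can only increase, and their average is $q$. Hence
\[
\frac1n\sum_w|x_{w,0}'-x_{w,0}|\leq\frac{q'-q}{\sqrt{q'}}+q\Big(\frac1{\sqrt q}-\frac1{\sqrt{q'}}\Big)\leq\frac{2(q'-q)}{\sqrt q}.
\]
Together with~\eqref{eqq} this proves the bounds on $W_1$.

It remains to consider $p_v(G')$ in (ii).
Let $\bar Y_0,\bar Y_1$ arise from $Y_0,Y_1$ by replacing each $\sigma_{u_i}$ with $x_{u_i,c}$.
Then $\bar Y_1/\bar Y_0=\theta x_{u_1,c}\oplus\cdots\oplus\theta x_{u_k,c}$ and $\bar Y_0,\av{Y_0}\geq1$.
For $c>0$ we have $x_{v,c}'=c\oplus(\av{Y_1}/\av{Y_0})$, and in particular $y_v'=\av{Y_1}_a/\av{Y_0}_a$.
So Lemma~\ref{lem_fac} gives the required bound.
For $c=0$ we have $\av{\sigma_vS}'=1/n+\av{Y_1S}/\av{Y_0}$.
Since $\frac1n\sum_wx_{w,0}=\sqrt q$, Lemma~\ref{lem_fac} with one extra random vertex yields $\ex|\av{Y_1S}-\sqrt q\,\bar Y_1|\leq C^{k+1}q\eta_0$.
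Hence
\[
\ex\big|\av{\sigma_vS}'/\sqrt q-\bar Y_1/\bar Y_0\big|\leq C^{k+1}\eta_0.
\]
Finally, $|\av{\sigma_vS}'/\sqrt q-x_{v,0}'|\leq\sqrt{q'/q}-1\leq(q'-q)/q$, and~\eqref{eqq} applies once more.
\end{proof}

\section{Proof of Theorem~\ref{thm_mgf}}

In this section we prove Propositions~\ref{prop_fix}--\ref{prop_apriori}, Corollary~\ref{cor_resp} and Propositions~\ref{prop_eta} and~\ref{prop_id}.

\subsection{Proof of Proposition~\ref{prop_fix}}
Let $\varphi$ be a symmetric function on $Q^k$ whose partial derivatives of order at most eight are bounded by $M$.
For $\nu,\nu'\in\cP(Q)$ put $\Delta=\nu'-\nu$ and $A(\tau)=\int\varphi\,\dd(\nu+\tau\Delta)^{\otimes k}$.
Then for $\tau\in[0,1]$,
\begin{equation}\label{eqmulti}
A'(\tau)=k\Delta\Big(\int\varphi(\nix,\boldsymbol p)\,\dd(\nu+\tau\Delta)^{\otimes(k-1)}(\boldsymbol p)\Big),\qquad|A'(\tau)|\leq kM\|\Delta\|,\qquad|A''(\tau)|\leq k^2M\|\Delta\|^2.
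\end{equation}
For the last bound we apply the definition of $\|\Delta\|$ in two variables in turn.

\begin{lemma}\label{lem_calc}
There are $\rho_0>0$ and linear operators $L_{\zeta,\nu}$ on $\cC^r$, $r\in\{4,8\}$, such that the following hold for all $\nu,\nu'\in\cP(Q)$ and all complex $\zeta,d$ with $|\zeta|,|d-d_0|<\rho_0$.
\begin{enumerate}[(i)]
\item $T_\zeta\nu$ and $L_{\zeta,\nu}$ are analytic in $(\zeta,d)$ and bounded by $C$, in total variation and in operator norm respectively.
If $f$ is $1$-Lipschitz, then $\nu\mapsto T_\zeta\nu(f)$ is $C$-Lipschitz with respect to $W_1$.
\item With $\Delta=\nu'-\nu$ we have $(T_\zeta\nu'-T_\zeta\nu)(f)=\int_0^1\Delta(L_{\zeta,\nu+\tau\Delta}f)\dd\tau$.
For $f\in\cC^8$ this equals $\Delta(L_{\zeta,\nu}f)+O(\|f\|_8\|\Delta\|^2)$.
\item $L_{0,\nu}f(p)=d\int f(p'\oplus\iota(p))\,\dd(T_0\nu)(p')$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $f(0,0)=0$.
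The function $z$ and the numerator and denominator of $t_1\oplus\cdots\oplus t_k$ are multilinear polynomials with coefficients in $[0,1]$.
Both $z$ and the denominator are at least one, and the derivatives of $\iota$ are bounded uniformly in $a$.
Hence the partial derivatives of $z^\zeta f(R)$ of order at most $r$ are bounded by $C^{k+1}\|f\|_r$, and likewise for Lipschitz constants.
For small $\rho_0$ we have $|D_\zeta|,|N_\zeta|\geq1/2$.
Thanks to the factors $1/k!$, the series~\eqref{eqT} and its first two derivatives along $\nu+\tau\Delta$ therefore converge uniformly.
By~\eqref{eqmulti} and the product and quotient rules, the first derivative is $\Delta$ applied to a function that depends linearly on $f$.
We call this function $L_{\zeta,\nu+\tau\Delta}f$.
Now (i) and (ii) follow term by term, and (iii) follows from $D_0=N_0=1$ and~\eqref{eqMecke}.
\end{proof}

We need a norm in which $L_{\zeta,\nu}$ contracts. The key is an explicit weight function.
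Let $\omega(x)=1-x^2$ and
\begin{equation}\label{eqJ}
J(x',x)=\partial_x(x'\oplus\theta x)=\frac{\theta\,\omega(x')}{(1+\theta xx')^2}=\frac{\theta\,\omega(x'\oplus\theta x)}{\omega(\theta x)}.
\end{equation}
For $c\in[b,1)$ let $X$ have law $\pi_{d_0}^c$.
Then $X<1$ almost surely, and $\pr[X>0]>0$ by Fact~\ref{fact_DM}. Put
\[
w_c(x)=\frac{\ex[\ath(X)J(X,x)]}{\ex[\ath(X)J(X,0)]}\qquad(0\leq x\leq1).
\]
By~\eqref{eqJ} this function is $2$-Lipschitz with values in $[1/4,1]$.

\begin{lemma}\label{lem_weight}
There is $\kappa_0<1$ such that $d_0\,\ex[J(X,x)w_c(X\oplus\theta x)]\leq\kappa_0w_c(x)$ for all $c\in[b,1)$ and $x\in[0,1]$.
\end{lemma}
\begin{proof}
Let $X'$ be an independent copy of $X$ and let $U=X\oplus\theta x$.
By~\eqref{eqJ} we have $\omega(U)J(X',U)=\omega(X')J(U,X')$. Therefore
\[
J(X,x)\ath(X')J(X',U)=\frac\theta{\omega(\theta x)}\,\alpha(X')\,\omega(U\oplus\theta X'),\qquad\mbox{where }\alpha(x')=\frac{\theta\,\omega(x')}{\omega(\theta x')}\ath x'.
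\]
So up to a common positive factor, the left hand side of the assertion and $w_c(x)$ equal
\[
A_1=d_0\,\ex[\alpha(X')\omega(U\oplus\theta X')]\qquad\mbox{and}\qquad A_2=\ex[\ath(X)\omega(U)].
\]
By the fixed point property we may write $\ath X=\ath c+\sum_{i\leq\vk}\ath(\theta X_i)$ with independent copies $X_i$ of $X$.
Hence~\eqref{eqMecke} gives $A_2\geq d_0\,\ex[\ath(\theta X')\omega(U\oplus\theta X')]$.

The function $\chi(x')=\ath(\theta x')-\alpha(x')$ vanishes at zero.
Its derivative is $-\theta\ath(x')\,\partial_{x'}[\omega(x')/\omega(\theta x')]$, which is positive on $(0,1)$.
In particular $0\leq\alpha\leq\beta$.
Moreover, $\eul^{-2\beta}\omega(U)\leq\omega(U\oplus\theta X')\leq\omega(U)$. Consequently,
\[
A_2-A_1\geq d_0\eul^{-2\beta}\ex[\chi(X')]\ex[\omega(U)]\geq\eul^{-2\beta}\beta^{-1}\ex[\chi(X')]\,A_1.
\]
Finally, $\ex[\chi(X')]$ increases with $c$ and is positive at $c=b$.
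\end{proof}

\begin{lemma}\label{lem_contr}
There are $\rho>0$, $\kappa<1$ and, for each $a$ and $r\in\{4,8\}$, a norm $|\nix|_r$ on $\cC^r$ with $C^{-1}\|f\|_r\leq|f|_r\leq C\|f\|_r$ such that
\[
|L_{\zeta,\nu}f|_r\leq\kappa|f|_r\qquad\mbox{whenever }|\zeta|,\ |d-d_0|,\ \|\nu-\nu_a^*\|\leq\rho.
\]
\end{lemma}
\begin{proof}
For $p=(x,y)$ and $p'=(x',y')$ write $p'\oplus\iota(p)=(\varphi_1(x),\varphi_2(y))$.
The derivatives $\varphi_1',\varphi_2'$ lie in $[0,1]$.
Let $h(y)=a\oplus y$ and define the weights
\[
u_1(x)=w_b(x),\qquad u_2(y)=\frac{w_a(h(y))}{(1+ay)^2}=\frac{w_a(h(y))h'(y)}{1-a^2}.
\]
They are $4$-Lipschitz with values in $[1/16,1]$.
Differentiating $h(\varphi_2(y))=h(y')\oplus\theta h(y)$, we find
\[
\varphi_2'(y)\,u_2(\varphi_2(y))=(1+ay)^{-2}J(h(y'),h(y))\,w_a(h(y')\oplus\theta h(y)).
\]
Under $\nu_a^*$ the variables $x'$ and $h(y')$ have laws $\pi_{d_0}^b$ and $\pi_{d_0}^a$.
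Hence Lemma~\ref{lem_weight} gives $d_0\int\varphi_i'\,u_i(\varphi_i)\,\dd\nu_a^*(p')\leq\kappa_0u_i$ pointwise for $i=1,2$.
The integrands are $C$-Lipschitz in $p'$.
By Lemma~\ref{lem_calc}~(i), $W_1(T_0\nu,\nu_a^*)$ tends to zero with $\rho$, uniformly in $a$.
So for small $\rho$ and $\kappa_1=(1+\kappa_0)/2$,
\begin{equation}\label{eqsuper}
d\int\varphi_i'\,u_i(\varphi_i)\,\dd(T_0\nu)(p')\leq\kappa_1u_i\qquad(i=1,2).
\end{equation}

For a multi-index $\alpha\neq0$ let $u_\alpha(p)=u_1(x)$ if $\alpha_1\geq1$, and $u_\alpha(p)=u_2(y)$ otherwise.
Put $[f]_\alpha=\sup|\partial^\alpha f|/u_\alpha$.
By the chain rule, $\partial^\alpha[f(\varphi_1,\varphi_2)]$ equals $(\varphi_1')^{\alpha_1}(\varphi_2')^{\alpha_2}(\partial^\alpha f)(\varphi_1,\varphi_2)$ plus derivatives of $f$ of lower, positive order with bounded coefficients.
Thus Lemma~\ref{lem_calc}~(iii) and~\eqref{eqsuper} yield
\[
[L_{0,\nu}f]_\alpha\leq\kappa_1[f]_\alpha+C\max_{1\leq|\alpha'|<|\alpha|}[f]_{\alpha'}.
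\]
Therefore the norm $|f|_r=\max_{1\leq|\alpha|\leq r}\tau^{|\alpha|}[f]_\alpha$ satisfies $|L_{0,\nu}f|_r\leq(\kappa_1+C\tau)|f|_r$ for $0<\tau\leq1$.
Fix $\tau$ with $\kappa_1+C\tau<1$.
By Lemma~\ref{lem_calc}~(i) and Cauchy's estimate, $L_{\zeta,\nu}-L_{0,\nu}$ has norm $O(|\zeta|)$.
Reducing $\rho$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_fix}]
Let $|\nix|_*$ be the norm dual to $|\nix|_4$; it is equivalent to $\|\nix\|$.
By Lemmas~\ref{lem_calc}~(ii) and~\ref{lem_contr}, $T_s$ is $\kappa$-Lipschitz for $|\nix|_*$ on the convex set $\fB=\{\nu\in\cP(Q):\|\nu-\nu_a^*\|\leq\rho\}$.
Let $\fB'\subseteq\fB$ be the closed $|\nix|_*$-ball of radius $\rho/C$ about $\nu_a^*$.
Since $|T_s\nu_a^*-\nu_a^*|_*=O(|s|+|d-d_0|)$, this compact ball is invariant for small $\eps$.
Banach's theorem yields a fixed point $\nu_s$ that attracts $\fB'$.
For $\nu\in\fB$ we have
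\[
|\nu-\nu_s|_*\leq|\nu-T_s\nu|_*+\kappa|\nu-\nu_s|_*,
\]
which is the asserted inequality.
Applied to $\nu=\nu_{d',s',a}$, it gives the Lipschitz property by Lemma~\ref{lem_calc}~(i).
For $a=\bar a$ choose $\ell$ such that $T_{d_0,0,a}^\ell\delta_{(1,1)}$ lies in the interior of $\fB'$.
By continuity $T_{d,s,a}^\ell\delta_{(1,1)}\in\fB'$ for small $\eps$. This proves (i).

For (ii) assume $\eps\leq\rho/4$.
For $|\zeta|<\rho$ put
\[
f_\zeta=\sum_{j\geq0}L_{\zeta,\nu_s}^jg,\qquad\Gamma_s(\zeta)=(T_\zeta\nu_s-\nu_s)(f_\zeta).
\]
By Lemma~\ref{lem_contr} we have $\|f_\zeta\|_8\leq C$ and $f_\zeta-L_{\zeta,\nu_s}f_\zeta=g$.
So Lemma~\ref{lem_calc}~(ii) gives
\begin{equation}\label{eqNewton}
(\nu-T_\zeta\nu)(f_\zeta)=(\nu-\nu_s)(g)-\Gamma_s(\zeta)+O(\|\nu-\nu_s\|^2).
\end{equation}
The function $\Gamma_s$ is bounded and analytic and vanishes at $s$.
Hence $\Gamma_s(\zeta)=(\zeta-s)\Gamma_s'(s)+O(|\zeta-s|^2)$ with $\Gamma_s'(s)=O(1)$.
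Taking $\zeta=s'$ and $\nu=\nu_{s'}$ in~\eqref{eqNewton}, we get
\[
\nu_{s'}(g)-\nu_s(g)=(s'-s)\Gamma_s'(s)+O((s'-s)^2).
\]
Thus $\dot\nu_s(g)=\Gamma_s'(s)$, and exchanging $s$ and $s'$ shows that this derivative is $C$-Lipschitz.
The last assertion is~\eqref{eqNewton} with $\zeta=s+\im t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_loop}}
We remove the edges at the vertex $v=n$ and reinsert them at random elsewhere.
By symmetry the left hand side of the assertion equals $\sum_kP_kE_k$, where
\[
P_k=\pr[\deg v=k],\qquad E_k=\ex\big[\eul^{\zeta F(\GG)}H(p_v,\nu_\GG)\mid\deg v=k\big].
\]
The degree is hypergeometric. Hence $P_k\leq d^k/k!$ for all $k$, and
\begin{equation}\label{eqPk}
P_k=\frac{\eul^{-d}d^k}{k!}\big(1+O((k^2+1)/n)\big)\qquad(k\leq n^{1/3}).
\end{equation}
Let $\GG_k$ be a uniformly random simple graph with $m-k$ edges in which $v$ is isolated.
Joining $v$ to $k$ distinct random other vertices turns $\GG_k$ into $\GG$ given $\deg v=k$.
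Adding $k$ random new edges that avoid $v$ turns $\GG_k$ into $\GG_0$.
Write $\mathcal E=\ex[\eul^{sF(\GG)}\eta(\GG)]$.
Then~\eqref{eqedge}, \eqref{eqetaedge} and $P_0\geq1/C$ show that
\begin{equation}\label{eqback}
\ex[\eul^{sF(\GG_k)}\eta(\GG_k)]\leq C^k\,\ex[\eul^{sF(\GG_0)}\eta(\GG_0)]\leq C^{k+1}\mathcal E.
\end{equation}
Put $\Psi_k(\nu)=D_\zeta(\nu)^{-k}\int z^\zeta H(R,\nu)\,\dd\nu^{\otimes k}$.
This function is bounded by $C^{k+1}$ and is $C^{k+1}$-Lipschitz for $W_1$.

Let $k\leq n^{1/3}$.
Given $\GG_k$, the vertices chosen in either extension can be coupled with independent uniform vertices with failure probability $O(k^2/n)$.
Moreover, $x\mapsto x^\zeta$ is $1$-Lipschitz on $[1,\infty)$, and $\eta\geq1/n$.
Therefore the two parts of Lemma~\ref{lem_ext}, combined with~\eqref{eqback}, give
\begin{align*}
E_k&=\ex\big[\eul^{\zeta F(\GG_k)}D_\zeta(\nu_{\GG_k})^k\Psi_k(\nu_{\GG_k})\big]+O(C^k\mathcal E),\\
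\ex\big[\eul^{\zeta F(\GG_0)}\Psi_k(\nu_{\GG_0})\big]&=\ex\big[\eul^{\zeta F(\GG_k)}D_\zeta(\nu_{\GG_k})^k\Psi_k(\nu_{\GG_k})\big]+O(C^k\mathcal E).
\end{align*}
For every $k$ the two left hand sides are $O(C^kn\mathcal E)$.
Hence the terms with $k>n^{1/3}$ and the error in~\eqref{eqPk} contribute $O(\mathcal E)$ in total.
Summing over $k$, we obtain
\[
\sum_kP_kE_k=\ex\Big[\eul^{\zeta F(\GG_0)}\sum_{k\geq0}\frac{\eul^{-d}d^k}{k!}\Psi_k(\nu_{\GG_0})\Big]+O(\mathcal E).
\]
By~\eqref{eqT} this is the assertion.

\subsection{Proof of Proposition~\ref{prop_apriori}}
If the proposition failed for some $\delta$ and all $\gamma=1/j$, there would be a sequence of parameters with $n\to\infty$, $d\to d_0$ and $na\to\infty$ along which the probability in question is $\eul^{-o(n)}$.
So we fix a sequence with these three properties and show that $W_1(\nu_{\GG,a},\nu_a^*)\leq\delta$ with probability $1-\eul^{-\Omega(n)}$.
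We call events of such probability {\em overwhelming}.
A bar denotes the average over all vertices, or over all pairs of vertices.

Let $x_{u,c}^{(\ell)}$ be the magnetisation of $u$ in the field $c$ when all spins at distance $\ell$ from $u$ are fixed to $+1$.
By Griffiths' inequalities,
\begin{equation}\label{eqplus}
\av{\sigma_u}_c\leq x_{u,c}^{(\ell)},\qquad\av{\sigma_u\sigma_v}_c\leq x_{u,c}^{(\ell)}x_{v,c}^{(\ell)}\quad\mbox{if }\operatorname{dist}(u,v)>2\ell.
\end{equation}
The number of vertices whose depth-$2\ell$ neighbourhood is a given finite rooted tree changes by a bounded amount when an edge is moved.
So local weak convergence and Azuma's inequality give the following.
\begin{quote}
{\bf LOC}\quad For fixed $\ell$ and $\gamma>0$, with overwhelming probability the empirical law of the depth-$2\ell$ neighbourhoods is within $\gamma$ in total variation of the corresponding law for the Poisson$(d_0)$ Galton-Watson tree.
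\end{quote}
On this event all but $2\gamma n$ vertices have only boundedly many vertices within distance $2\ell$.

Let $\fm(c)$ be the mean of $\pi_{d_0}^c$, and let $\fm_\ell(c)\downarrow\fm(c)$ be the means of the iterates.
By Fact~\ref{fact_GKS} each $\fm_\ell$ is continuous, increasing, and concave in $\ath c$.
Hence $\fm$ is increasing, upper semicontinuous, and concave in $\ath c$; moreover $c\leq\fm(c)\leq1$.
So $\fm$ is continuous on $[0,1]$, and by Dini's theorem $\fm_\ell\to\fm$ uniformly.

\begin{lemma}\label{lem_lower}
For any $\gamma>0$, with overwhelming probability $\av{S^2}_{\GG,c}\geq\fm(c)^2-\gamma$ for all $c\in[b,1)$.
\end{lemma}
\begin{proof}
Since $\av{S^2}_c$ increases with $c$ and $\fm$ is uniformly continuous, it suffices to treat a fixed $c$ and to obtain the error $O(\gamma)$.
Let
\[
\cL_c(G)=\overline{\log(1+\theta\av{\sigma_u\sigma_v}_{G,c})},\qquad\psi(\tau,c)=\ex_{\pi_\tau^c}[\vpsi].
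\]
Generate $\GG$ edge by edge, and let $\GG(n,j)$ be the graph after $j$ steps.
By~\eqref{eqedge}, the conditional mean of the next increment of $F_c$ is $\cL_c(\GG(n,j))+O(1/n)$.
Fix $0<d'<d_0$ and put $m'=\lfloor d'n/2\rfloor$. We claim that
\begin{equation}\label{eqincr}
\frac1n\ex[F_c(\GG)-F_c(\GG(n,m'))]\to\frac12\int_{d'}^{d_0}\psi(\tau,c)\dd\tau.
\end{equation}
For $c>0$ this follows from Fact~\ref{fact_DM}~(i), \eqref{eqGHS}, Lemma~\ref{lem_fac} and bounded convergence.
The case $c=0$ follows by letting $c\downarrow0$.
Indeed, $0\leq F_c-F_0\leq cn$, and $\psi(\tau,c)\downarrow\psi(\tau,0)$ because $\psi(\tau,\nix)$ is an infimum of continuous increasing functions.

By Azuma's inequality, with overwhelming probability $F_c(\GG)-F_c(\GG(n,m'))$ is within $\gamma(m-m')$ both of its mean and of $\sum_{m'\leq j<m}\cL_c(\GG(n,j))$.
By Griffiths' inequalities this sum is at most $(m-m')\cL_c(\GG)$.
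Proposition~\ref{prop_fix}~(i), applied with $c$ in place of $b$, shows that $\psi(\nix,c)$ is continuous at $d_0$.
Choosing $d'$ close to $d_0$, we thus deduce from~\eqref{eqincr} that with overwhelming probability
\[
\cL_c(\GG)\geq\psi(d_0,c)-O(\gamma).
\]
On the other hand, for large fixed $\ell$, {\bf LOC} gives
\[
\overline{\log(1+\theta x_{u,c}^{(\ell)}x_{v,c}^{(\ell)})}\leq\psi(d_0,c)+O(\gamma),\qquad\overline{x_{u,c}^{(\ell)}}\geq\fm(c)-O(\gamma).
\]
The second inequality in~\eqref{eqplus} applies to all but $O(\gamma)n^2$ pairs, and $x\mapsto\log(1+\theta x)$ has derivative at least $\theta/2$ on $[0,1]$.
Therefore $\overline{x_{u,c}^{(\ell)}x_{v,c}^{(\ell)}}-\av{S^2}_c\leq O(\gamma)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_apriori}]
Let $\gamma>0$ be small and choose $\ell\geq1$ with $\sup_c(\fm_\ell(c)-\fm(c))\leq\gamma$.
Assume that the events from {\bf LOC} and Lemma~\ref{lem_lower} occur, and let $c\in\{a,b\}$.
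We have $(\overline{x_{u,c}})^2=\av{S^2}_c-o(1)$.
For $c>0$ this follows from~\eqref{eqGHS} and $na\to\infty$, and for $c=0$ from the definition.
Since $\fm(c)\geq\fm(b)>0$, we obtain
\[
\overline{x_{u,c}}\geq\fm(c)-O(\gamma),\qquad\overline{x_{u,c}^{(\ell)}}\leq\fm(c)+O(\gamma).
\]
If $c>0$, then $x_{u,c}\leq x_{u,c}^{(\ell)}$ for all $u$.
If $c=0$, then~\eqref{eqplus} shows that $\av{\sigma_uS}_0\leq x_{u,0}^{(\ell)}\,\overline{x_{v,0}^{(\ell)}}+o(1)$ for all but $2\gamma n$ vertices $u$, and for these $x_{u,0}\leq x_{u,0}^{(\ell)}+O(\gamma)$.
In either case
\begin{equation}\label{eqclose}
\overline{|x_{u,c}^{(\ell)}-x_{u,c}|}=O(\gamma).
\end{equation}

Define $y_u^{(\ell)}$ by $a\oplus y_u^{(\ell)}=x_{u,a}^{(\ell)}$.
Then $0\leq y_u^{(\ell)}-y_u\leq4(x_{u,a}^{(\ell)}-x_{u,a})/(1-a)$.
By Griffiths' inequalities, both $y_u$ and $y_u^{(\ell)}$ lie between the $\deg(u)$-fold $\oplus$-sums of $\theta a$ and of $\theta$.
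Hence also $y_u^{(\ell)}-y_u\leq(1-a)\deg(u)$.
We take the geometric mean of these two bounds and apply Cauchy--Schwarz and~\eqref{eqclose}.
This gives $\overline{|y_u^{(\ell)}-y_u|}=O(\sqrt\gamma)$ uniformly in $a$.

The same two bounds on the Galton-Watson tree show that $W_1(T_{d_0,0,a}^\ell\delta_{(1,1)},\nu_a^*)=O(\sqrt\gamma)$.
By {\bf LOC}, the empirical law of $(x_{u,b}^{(\ell)},y_u^{(\ell)})$ is within $O(\gamma)$ of $T_{d_0,0,a}^\ell\delta_{(1,1)}$.
Thus $W_1(\nu_{\GG,a},\nu_a^*)=O(\sqrt\gamma)$, which is less than $\delta$ for small $\gamma$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor_resp}}
Let $f$ and $W$ be functions on $Q$ and $\cP(Q)$ that are bounded by $C$ and $C$-Lipschitz.
By Lemma~\ref{lem_calc}~(i), Proposition~\ref{prop_loop} applies to a constant multiple of $H(p,\nu)=W(\nu)(f(p)-T_\zeta\nu(f))$.
Since $T_\zeta\nu(H_\nu)=0$, we obtain
\begin{equation}\label{eqloop}
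\ex_s\big[\eul^{\im tF}W(\nu_\GG)\,(\nu_\GG-T_{s+\im t}\nu_\GG)(f)\big]=O(\ex_s\eta).
\end{equation}
Write $\Delta=\nu_\GG-T_s\nu_\GG$.
For real $f$, the choice $t=0$ and $W(\nu)=(\nu-T_s\nu)(f)$ gives $\ex_s[\Delta(f)^2]=O(\ex_s\eta)$.

To pass to the norm we use Taylor's formula $h(x)=h(0)+h'(0)x+\int_0^1h''(\tau)(x-\tau)_+\dd\tau$ in both variables.
Let $\mathfrak h$ be the measure on functions that gives unit mass to $1$ and to $x$, and Lebesgue measure to the family $(x-\tau)_+$, $\tau\in[0,1]$.
Modulo constants, every $f$ with $\|f\|_4\leq1$ is then an integral of products $h(x)h'(y)$ against $\mathfrak h\otimes\mathfrak h$, with coefficients of modulus at most one.
Hence $\|\Delta\|\leq\iint|\Delta(h\otimes h')|\,\dd\mathfrak h(h)\dd\mathfrak h(h')$.
All these products are bounded by one and $1$-Lipschitz, so Cauchy--Schwarz yields $\ex_s\|\Delta\|^2=O(\ex_s\eta)$.
Now~\eqref{eqconc} follows from Proposition~\ref{prop_fix}~(i) and~\eqref{eqapriori}.

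Finally, apply~\eqref{eqloop} with $W=1$ and with the function $f$ from Proposition~\ref{prop_fix}~(ii).
Bounding the quadratic remainder by~\eqref{eqconc} gives~\eqref{eqresp}.

\subsection{Proof of Proposition~\ref{prop_eta}}
By~\eqref{eqGHS} we may assume that $b=0$.
Take $a=\bar a$, so that $\eta=O(\eta_0)$ by~\eqref{eqGHS}.
We fix $n,s$, let $m$ vary, and write
\[
q=\av{S^2}_0,\qquad q_m=\ex_s[q(\GG(n,m))],\qquad h_m=\ex_s[\eta_0(\GG(n,m))].
\]
With $x$ the first coordinate function we have $q=\nu_\GG(x)^2$.
So Corollary~\ref{cor_resp} at $t=0$ gives
\begin{equation}\label{eqqm}
q_m=\nu_{2m/n,s,\bar a}(x)^2+O(h_m),\qquad\ex_s[(q-q_m)^2]=O(h_m).
\end{equation}

We next bound $q_{m+1}-q_m$ from below.
Draw $G$ with $m$ edges from $\pr_s$, let $uv$ be a uniformly random non-edge, and put $W=(1+\theta\av{\sigma_u\sigma_v}_{G,0})^s\in[1/2,2]$.
By~\eqref{eqedge}, after reweighting by $W$ the graph $G+uv$ has the tilted law with $m+1$ edges. Hence
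\begin{equation}\label{eqdiff}
(q_{m+1}-q_m)\,\ex[W]=\ex\big[W\,(q(G+uv)-q(G))\big]+\ex\big[W\,(q(G)-q_m)\big].
\end{equation}

Regarding the first term,
\[
q(G+uv)-q(G)=\frac{\theta\av{S^2;\sigma_u\sigma_v}_0}{1+\theta\av{\sigma_u\sigma_v}_0}\geq\frac\theta2\av{S^2;\sigma_u\sigma_v}_0\geq0.
\]
The mean of $\av{S^2;\sigma_u\sigma_v}_0$ over $uv$ is $\av{S^2;S^2}_0+O(1/n)=q^2\eta_0+O(1/n)$.
By~\eqref{eqapriori} and the choice of $\delta$, we have $q\geq1/C$ except with exponentially small probability, while $\eta_0\leq2n^2$ always.
Thus the first term is at least $h_m/C-C/n$.

Regarding the second term, the function $(1+\theta x)^s-1$ and its derivatives of order at most eight are $O(|s|)$.
Hence Lemma~\ref{lem_fac} and~\eqref{eqmulti} give
\[
\ex[W\mid G]=D_s(\nu_s)+O\big(|s|(\eta_0+\|\nu_G-\nu_s\|)\big).
\]
The constant $D_s(\nu_s)$ does not contribute, as $\ex[q(G)-q_m]=0$.
By Cauchy--Schwarz, \eqref{eqconc} and~\eqref{eqqm}, the second term is therefore $O(|s|h_m)$.
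For small $\eps$ it is absorbed by the first, and~\eqref{eqdiff} yields
\begin{equation}\label{eqgrow}
h_m\leq C(q_{m+1}-q_m)+C/n.
\end{equation}

Now halve $\eps$, so that~\eqref{eqqm} and~\eqref{eqgrow} hold for all edge numbers within $\sqrt n+2$ of $m$.
Put $H_j=\sum_{|i|\leq j}h_{m+i}$.
For $j\leq\sqrt n$ we sum~\eqref{eqgrow} from $m-j-1$ to $m+j$.
We then use~\eqref{eqqm} at the two ends, together with the Lipschitz continuity of $\nu_{d,s,\bar a}$ in $d$. This gives
\[
H_j\leq C\big(h_{m+j+1}+h_{m-j-1}+(j+1)/n\big)=C\big(H_{j+1}-H_j+(j+1)/n\big).
\]
Thus $H_j\leq\vartheta(H_{j+1}+(j+1)/n)$ with $\vartheta=C/(C+1)<1$.
Iterating up to $j=\lfloor\sqrt n\rfloor$, where $H_j=O(n^3)$, we conclude that
\[
h_m=H_0\leq O(n^3\vartheta^{\sqrt n})+\frac1n\sum_{j\geq1}j\vartheta^j=O(1/n).
\]

\subsection{Proof of Proposition~\ref{prop_id}}\label{sec_id}
Take $a=\bar a$.
By Proposition~\ref{prop_eta}, \eqref{eqGHS} and~\eqref{eqconc},
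\begin{equation}\label{eqfinal}
\ex_s\eta=O(1/n),\qquad\ex_s\|\nu_\GG-\nu_s\|^2=O(1/n).
\end{equation}
Let $M_{n,m}(\zeta)=\ex[\eul^{\zeta F(\GG(n,m))}]$.
A sequence of $j$ random new edges can be coupled with $j$ independent uniform pairs with failure probability $O(j/n)$.
Hence for fixed $j$ and $t_1$, and for $\zeta=s+\im t$ with $|t|\leq t_1$, Lemma~\ref{lem_ext}~(i) gives
\begin{equation}\label{eqjedges}
\frac{M_{n,m+j}(\zeta)}{M_{n,m}(s)}=\ex_s\big[\eul^{\im tF}D_\zeta(\nu_\GG)^j\big]+O_{j,t_1}(1/n).
\end{equation}
We use~\eqref{eqjedges} with $j=1$ and $t=0$.
We also use Proposition~\ref{prop_loop} with $t=0$ and $H(p,\nu)$ a constant multiple of $1/N_s(\nu)$, noting that $\ex[\eul^{sF(\GG_0)}]=M_{n-1,m}(s)$.
In view of~\eqref{eqfinal} we obtain
\begin{equation}\label{eqratios}
\frac{M_{n,m+1}(s)}{M_{n,m}(s)}=D_s(\pi_{d,s})+O(n^{-1/2}),\qquad\frac{M_{n-1,m}(s)}{M_{n,m}(s)}=\frac1{N_s(\pi_{d,s})}+O(n^{-1/2}).
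\end{equation}
Fix a real $d$ near $d_0$ and let $m_n=\lfloor dn/2\rfloor$. By~\eqref{eqratios},
\[
\log M_{n,m_n}(s)-\log M_{n-1,m_{n-1}}(s)=\log N_s(\pi_{d,s})+(m_n-m_{n-1})\log D_s(\pi_{d,s})+o(1).
\]
Summing over $n$ and comparing with~\eqref{eqmgf} shows that $\int_0^s\lambda_d=\Lambda_d(s)$.

We proceed to expand~\eqref{eqLambda}. Uniformly in $\pi$,
\begin{align*}
\log D_s(\pi)&=s\,\ex_\pi\vpsi+\tfrac12s^2\Var_\pi\vpsi+O(|s|^3),\\
\log N_s(\pi)&=s\,(\ex_\pi\log\vz-d\,\ex_\pi\vpsi)+\tfrac12s^2\big(\Var_\pi(\log\vz-\vk\,\ex_\pi\vpsi)-d\Var_\pi\vpsi\big)+O(|s|^3).
\end{align*}
The coefficient of $s$ in $\log N_s+\frac d2\log D_s$ is $\ex_\pi\log\vz-\frac d2\ex_\pi\vpsi$.
By~\eqref{eqmulti}, \eqref{eqz} and~\eqref{eqMecke}, its derivative at $\pi_d$ in a direction $\Delta$ of mass zero equals
\[
d\int\ex_{\pi_d}\big[\log(1+\theta x\vxi)-\log(1+\theta x\vmu_1)\big]\dd\Delta(x).
\]
This vanishes, because $\vxi$ has law $\pi_d$.
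Since $\|\nu_s-\nu_0\|=O(|s|)$, \eqref{eqmulti} shows that replacing $\pi_{d,s}$ with $\pi_d$ changes the coefficient of $s$ by $O(s^2)$ and that of $s^2$ by $O(|s|)$.
Hence $\lambda_d(0)=\cB(d)$ and
\[
\lambda_d'(0)=\Var_{\pi_d}(\log\vz-\vk\,\ex_{\pi_d}\vpsi)-\frac d2\Var_{\pi_d}\vpsi.
\]
By~\eqref{eqz} and~\eqref{eqMecke} we have $\Cov_{\pi_d}(\log\vz,\vk)=d\,\ex_{\pi_d}\vpsi$. So the last display equals $\cV(d)$.

It remains to prove positivity. From here on $d=d_0$, $m=m_n$ and $\pi=\pi_{d_0}$.
By~\eqref{eqz} and~\eqref{eqMecke},
\[
\ex_\pi\log\vz=\ex_\pi\sum_{i\leq\vk}\log\big(1+\theta\vmu_i\,\xi((\vmu_j)_{j<i})\big)<\ex_\pi\sum_{i\leq\vk}\log\big(1+\theta\vmu_i\,\xi((\vmu_j)_{j\leq\vk,\,j\neq i})\big)=d\,\ex_\pi\vpsi.
\]
The inequality is strict because $\pi\neq\delta_0$.
Hence $|N_s(\pi_{d,s})-1|\geq|s|/C$ for small $s$.

Let $U$ be the number of isolated vertices of $\GG$. By~\eqref{eqratios},
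\[
\frac1n\ex_sU=\pr[\deg(n)=0]\,\frac{M_{n-1,m}(s)}{M_{n,m}(s)}\to\frac{\eul^{-d}}{N_s(\pi_{d,s})}.
\]
So tilting by a fixed small $s\neq0$ shifts the mean of $U$ by at least $|s|n/C$.
Moving an edge changes $U$ by at most two, whence $\log\ex[\eul^{\tau(U-\ex U)}]\leq Cn\tau^2$ for all real $\tau$ by the Azuma--Hoeffding bound.
The variational formula for the relative entropy thus gives
\[
s\,\ex_s\log Z_\GG-\log\ex[Z_\GG^s]=\mathrm{KL}(\pr_s\|\pr)\geq\sup_\tau\big\{\tau(\ex_sU-\ex U)-Cn\tau^2\big\}\geq ns^2/C'
\]
for a constant $C'$.
By~\eqref{eqkey} and~\eqref{eqmgf} the left hand side equals $n(\frac12\cV(d_0)s^2+O(|s|^3))+o(n)$.
Letting $n\to\infty$ and then $s\to0$ shows that $\cV(d_0)>0$.

\section{Proof of Theorems~\ref{thm_BE} and~\ref{thm_tail}}

It remains to prove Proposition~\ref{prop_cf} and Corollary~\ref{cor_opt}.

\subsection{Proof of Proposition~\ref{prop_cf}}
Let $v=\Lambda_d''(s)\geq\cV(d_0)/2$. By symmetry we may assume that $t\geq0$.
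Equation~\eqref{eqkey} says that
\[
|\phi_s'(t)+nvt\phi_s(t)|\leq C+Cnt^2|\phi_s(t)|.
\]
Put $\Delta(t)=\phi_s(t)-\eul^{-nvt^2/2}$.
Since $nt^2\eul^{-nvt^2/2}$ is bounded, for a small enough $t_0$ we get $|\Delta'+nvt\Delta|\leq C+\frac12nvt|\Delta|$ on $[0,t_0]$.
Hence $|\Delta|'\leq C-\frac12nvt|\Delta|$ almost everywhere.
As $\Delta(0)=0$, it follows that
\[
|\Delta(t)|\leq C\int_0^t\eul^{-nv(t^2-\tau^2)/4}\dd\tau\leq C\min\Big\{t,\frac4{nvt}\Big\}.
\]
This proves (i).

For (ii) we first check that $\vpsi$ is not a lattice variable under $\pi_{d,s}$.
For small $\eps$ we have $\pi_{d,s}\neq\delta_0$ by continuity.
Being a fixed point, $\pi_{d,s}$ has the same null sets as the law of $\vxi$.
Since $\vk$ is finite but unbounded, $\pi_{d,s}$ has no atom at $1$, but its support contains $1$.
Hence $\log(1+\theta)$ is an accumulation point of the support of $\vpsi$, and this support lies in no arithmetic progression.
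Thus $|D_{s+\im t}(\pi_{d,s})|<D_s(\pi_{d,s})$ for $t\neq0$.
By compactness there is $\vartheta=\vartheta(t_1)<1$ such that
\[
|D_\zeta(\pi_{d,s})|\leq\vartheta D_s(\pi_{d,s})\qquad(\zeta=s+\im t,\ t_0\leq t\leq t_1).
\]

Let $\alpha_m=|M_{n,m}(\zeta)|/M_{n,m}(s)$, which equals $|\phi_s(t)|$, and fix $j\geq1$.
By~\eqref{eqmulti} and the binomial theorem,
\[
|D_\zeta(\nu_\GG)^j-D_\zeta(\pi_{d,s})^j|\leq C_{t_1}j\,|D_\zeta(\pi_{d,s})|^{j-1}\|\nu_\GG-\nu_s\|+O_{j,t_1}(\|\nu_\GG-\nu_s\|^2).
\]
We insert this into~\eqref{eqjedges} and use~\eqref{eqfinal}.
Then we divide by $M_{n,m+j}(s)/M_{n,m}(s)$, which is $(1+o(1))D_s(\pi_{d,s})^j$ by~\eqref{eqratios}. The result is
\[
\alpha_{m+j}\leq2\vartheta^j\alpha_m+C_{t_1}j\vartheta^{j-1}n^{-1/2}+O_{j,t_1}(1/n).
\]
Choose $j$ with $2\vartheta^j\leq1/2$ and iterate $\lceil\log_2n\rceil$ times, starting from the trivial bound $\alpha\leq1$.
After halving $\eps$, all edge numbers involved are admissible.
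We obtain $\sqrt n\,\alpha_m\leq2C_{t_1}j\vartheta^{j-1}+o(1)$, uniformly in $m,s,t$.
Since $j$ may be taken arbitrarily large, (ii) follows.

\subsection{Proof of Corollary~\ref{cor_opt}}
We first show that $\Lambda_d'''(0)>0$ for small $d$.
Regard $\BP_{d,s}(\pi)$ as a function of complex $d,s$ and of a complex measure $\pi$ of mass one, with the total variation norm.
This function is analytic near $(0,0,\delta_b)$, and it equals $\delta_b$ when $d=0$.
By the implicit function theorem it has a unique fixed point near $\delta_b$, which is analytic in $(d,s)$ near $(0,0)$.
For small $d_0$ this fixed point coincides with $\pi_{d,s}$, because $\pi_{d,s}$ gives mass $1-O(d)$ to $b$.
Hence $\Lambda_d(s)$ extends analytically to a neighbourhood of $(0,0)$.

Let $b_1=b\oplus\theta b$ and $\chi=\log\frac{1+\theta bb_1}{1+\theta b^2}>0$, and put $u=\eul^{s\chi}-1$.
Expanding in $d$ and using~\eqref{eqz}, we find
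\begin{gather*}
\pi_{d,s}=\delta_b+d(\delta_{b_1}-\delta_b)+O(d^2),\qquad D_s(\pi_{d,s})=(1+\theta b^2)^s(1+2du)+O(d^2),\\
\eul^dN_s(\pi_{d,s})=1+d(1-du)+\tfrac12d^2(1+u)+O(d^3).
\end{gather*}
So $\Lambda_d(s)$ is a linear function of $s$ plus $\frac12d^2(\eul^{s\chi}-1)+O(d^3)$, uniformly for small complex $s$.
Therefore $\Lambda_d'''(0)=\frac12d^2\chi^3+O(d^3)>0$.

Let $\kappa=\Lambda_{d_0}'''(0)\cV(d_0)^{-3/2}>0$ and $\vX^*=\vX/\sqrt{n\cV(d)}$.
For fixed $x\geq1$ and $y=x\sqrt{\cV(d)/n}$, Taylor's formula gives $\sqrt{2nI_d(y)}=x-(\kappa+o(1))x^2/(6\sqrt n)$.
Since $\Phi'(x)\geq x\Phi(-x)$, Theorem~\ref{thm_tail}~(i) yields
\begin{equation}\label{eqskew}
\frac{\pr[\vX^*\geq x]}{\Phi(-x)}\geq1+\frac{\kappa x^3/6-Cx-o(1)}{\sqrt n}.
\end{equation}
Suppose that along a subsequence $\vX^*$ is within $o(n^{-1/2})$ of some normal distribution.
By~\eqref{eqBE} that distribution has mean $O(n^{-1/2})$ and variance $1+O(n^{-1/2})$.
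Then the left hand side of~\eqref{eqskew} is at most $1+(Cx^2+o(1))/\sqrt n$, with $C$ independent of $x$.
For large fixed $x$ this contradicts~\eqref{eqskew}.
The matching upper bound is~\eqref{eqBE}.

\end{document}
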